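\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\text{\normalfont\textsc{m}}_0}
\newcommand{\mT}{\text{\normalfont\textsc{m}}_{\mathrm T}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T_L^d}
\newcommand{\E}{\mathscr E}
\newcommand{\dd}{\mathfrak d}

\begin{document}

\title{\Large Range and Rate of Equilibration in the\\ Grand Canonical McKean--Vlasov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chayes and Lei proved that the grand canonical McKean--Vlasov equation relaxes to its uniform state at a rate independent of the volume, provided that the density is low and the initial data lie in a prescribed band. For superstable interactions we determine exactly when such relaxation takes place from all bounded initial data: the uniform state must be linearly stable, and it must be the only bounded solution of the Kirkwood--Monroe equation on $\R^d$. We then obtain the optimal rate, which is explicit, with constants that depend neither on the volume nor on the data. The convergence is pointwise uniform and extends to infinite volume. The criterion holds at every chemical potential for interactions of positive type, and for $e^\mu\int W\le e$ if $W\ge0$. By contrast, an example shows that it can fail throughout an interval of chemical potentials for which the uniform state is the unique minimizer of the free energy on every torus.
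\end{abstract}

\section{Introduction}

This paper is about the approach to equilibrium of a mean--field fluid that exchanges particles with a reservoir. If mass is conserved, relaxation in a box of side $L$ takes a time of order at least $L^2$; see \cite{CP}, and \cite{CGPS} for the long time behavior and phase transitions of the conservative equation. Chayes and Lei \cite{CL} introduced a non--conservative version and showed that it can relax at a rate independent of $L$. Their theorem requires a low density, and initial data in an invariant band on which the free energy is convex. Here we address three questions that it leaves open: what happens to general data, what the true rate is, and for which chemical potentials the phenomenon occurs.

We know of no later improvement for this equation, but there is related work. The closest is by Seo \cite{Se}, who treats the Hellinger--Kantorovich gradient flow of the same kind of free energy, which has a different reaction term. He proves that, in a fixed bounded domain, every global solution of positive mass converges to some equilibrium, with rates given by a local {\L}ojasiewicz--Simon inequality. Inequalities between free energy and dissipation for conservative mean--field equations are studied in \cite{MR,Mo}. The issue here is different, in that all constants must be uniform in the volume. For the birth--death dynamics of repulsive particle systems, volume--independent spectral gaps and their consequences are discussed in \cite{G+}; the mean--field limit of such dynamics is derived in \cite{FKK}.

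Since the free energy is extensive, its decrease gives no volume--independent control of the density near a given point. We therefore use exponentially weighted energies, a standard device for extended gradient systems (see \cite{GS,Ri}). Two estimates are specific to the present problem. The first shows that a large local mass forces an exponentially large death rate nearby, even if the interaction has an attractive part. The second converts uniqueness of the stationary state into a bound on the free energy by its dissipation, valid in all volumes and without convexity.

\subsection{Motivation}

Throughout, $W\in C^2(\R^d)$ is even and supported in the ball $B_a$ of radius $a$ about the origin. We write $\chi$ for the indicator of $B_a$ and $\hat W(k)=\int W(x)e^{ik\cdot x}dx$. Functions on the torus $\T$ are identified with $L$--periodic functions on $\R^d$. Convolutions and unmarked integrals are over $\R^d$.

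The interaction is \emph{superstable} \cite{Ru} if there is $A>0$ with
\begin{equation}\label{SS}
\int f\,(W*f)\ \ge\ A\int(\chi*f)^2\qquad\text{for all }0\le f\in L^1\cap L^\infty,
\end{equation}
and \emph{H--stable} if this holds with $A=0$. H--stability is always assumed; it implies $\hat W(0)\ge0$. There are two classical sources of superstability. If $W\ge0$ and $W(0)>0$, then $W\ge c\,1_{B_r}*1_{B_r}$ for small $r$, and \eqref{SS} follows by covering $B_a$ with translates of $B_r$. If $\hat W\ge0$ and $\hat W(0)>0$, then $\hat W\ge c|\hat\varphi|^2$ for a Schwartz function $\varphi\ge\chi$ with $\hat\varphi$ supported near $0$, and \eqref{SS} follows from Plancherel's theorem. Any H--stable interaction may be added to either.

The free energy at chemical potential $\mu$ is
\[
\mathscr G_\mu(N)=\int_{\T}\Big(N\log N-(1+\mu)N+\tfrac12N\,(W*N)\Big)dx .
\]
Its critical points solve the Kirkwood--Monroe equation
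\begin{equation}\label{KM}
N=z\,e^{-W*N},\qquad z:=e^\mu .
\end{equation}
There is exactly one constant solution $\m$, given by $\m e^{\m\hat W(0)}=z$. To a density $N$ we associate
\[
w=W*N,\qquad u=N-\m,\qquad v=W*u,\qquad h(N)=N\log\frac N{\m}-N+\m .
\]
The excess free energy is then
\[
\E(N):=\mathscr G_\mu(N)-\mathscr G_\mu(\m)=\int_{\T}\Big(h(N)+\tfrac12uv\Big)dx .
\]
We define $\vartheta^\sharp\in(0,\infty]$ by $1/\vartheta^\sharp=-\inf_{k\in\R^d}\hat W(k)$.

\subsection{Dynamics}

The equation of \cite{CL} is
\begin{equation}\label{GCD}
\partial_tN=\Delta N+\nabla\cdot(N\nabla w)+e^{\frac12(\mu-w)}-Ne^{-\frac12(\mu-w)} .
\end{equation}
By a \emph{solution} we mean the maximal mild solution with initial datum $0\le N_0\in L^\infty(\R^d)$. The subscript in $N_t$ denotes time. The local theory is standard. Duhamel's formula is a contraction in $L^\infty$ for short times, and the solution continues for as long as it is bounded. On compact intervals of positive times it is smooth with bounded derivatives and, by the maximum principle, bounded away from zero. Periodicity is preserved, and $N_t\to N_0$ in $L^1_{\rm loc}$ as $t\to0$.

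With $\Phi=\log(N/\m)+v$, Eq.~\eqref{GCD} reads
\[
\partial_tN=\nabla\cdot(N\nabla\Phi)-2\sqrt N\sinh\tfrac12\Phi .
\]
Hence on the torus $\frac d{dt}\E(N_t)=-\int_{\T}\dd$, where
\begin{equation}\label{diss}
\dd=N|\nabla\Phi|^2+q,\qquad q=2\sqrt N\,\Phi\sinh\tfrac12\Phi=\m^{1/2}e^{-v/2}\,\Phi(e^\Phi-1)\ge0 .
\end{equation}
Separating the linear part, we may also write
\begin{equation}\label{lin}
\begin{gathered}
\partial_tu=-\mathcal Au+\nabla\cdot(u\nabla v)+R,\qquad \mathcal Au=(\m^{-1/2}-\Delta)(u+\m W*u),\\
R=-\m^{-1/2}u\,(e^{v/2}-1)-\m^{1/2}\big(2\sinh\tfrac v2-v\big).
\end{gathered}
\end{equation}
The symbol of $\mathcal A$ and the corresponding spectral gaps are
\[
\alpha(k)=\big(|k|^2+\m^{-1/2}\big)\big(1+\m\hat W(k)\big),\qquad
\lambda_L=\min_{k\in\frac{2\pi}L\mathbb Z^d}\alpha(k),\qquad \lambda_*=\min_{k\in\R^d}\alpha(k).
\]
Thus $\lambda_*\le\lambda_L\le\alpha(0)$, and $\lambda_L\to\lambda_*$ as $L\to\infty$. Linear stability, $\lambda_*>0$, is equivalent to $\m<\vartheta^\sharp$.

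\subsection{Statements of Main Theorems}

\begin{thm}[Main Theorem]\label{main}
Let $W$ be superstable and $\mu\in\R$. Then all solutions are global, and the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\m<\vartheta^\sharp$, and $\m$ is the only bounded solution of Eq.~\eqref{KM} on $\R^d$.
\item[\rm(b)] There are $\lambda,C>0$ such that, for every $L$ and every solution on $\T$,
\begin{align*}
0\le\E(N_t)&\le e^{-\lambda t}\,\E(N_0)&&(t\ge0),\\
\|N_t-\m\|_{L^2(\T)}^2&\le Ce^{-\lambda t}\,\E(N_0)&&(t\ge1).
\end{align*}
\item[\rm(c)] There are $\lambda,C>0$ such that, for every $L$ and every solution on $\T$,
\[
\|N_t-\m\|_\infty\le Ce^{-\lambda t}\|N_0-\m\|_\infty\qquad(t\ge1).
\]
\end{itemize}
When these hold, there is $C=C(d,W,\mu)$ such that for $t\ge1$ every solution on $\T$ satisfies
\begin{equation}\label{sharp2}
\E(N_t)+\|N_t-\m\|^2_{L^2(\T)}\le Ce^{-2\lambda_Lt}\,\E(N_0),
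\end{equation}
and every solution on $\R^d$, periodic or not, satisfies
\begin{equation}\label{sharpinf}
\|N_t-\m\|_\infty\le C\,t^{d/2}e^{-\lambda_*t}\min\{1,\|N_0-\m\|_\infty\}.
\end{equation}
Neither $\lambda_L$ nor $\lambda_*$ can be replaced by a larger number.
\end{thm}

Condition (a) makes no reference to the dynamics, and it can be verified in explicit ranges.

\begin{cor}\label{explicit}
Let $W$ be superstable. All the conclusions of Theorem \ref{main} hold in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\hat W\ge0$, and $\mu$ is arbitrary;
\item[\rm(ii)] $W\ge0$, and either $z\hat W(0)\le e$ or $\m\hat W(0)<\log\big(1+\vartheta^\sharp\hat W(0)\big)$;
\item[\rm(iii)] $ez\,\|W_-\|_{L^1}\le1$ and $ez\le\vartheta^\sharp$, where $W_-=\max\{-W,0\}$.
\end{itemize}
The constant $e$ in {\rm(ii)} cannot be increased.
\end{cor}

For solutions that are known to stay bounded, superstability is not needed. This gives a result in the entire linearly stable range.

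\begin{thm}\label{band}
Let $W$ be H--stable and $\m<\vartheta^\sharp$.
\begin{itemize}
\item[\rm(i)] Let $b\ge\m$, and suppose that $\m$ is the only solution of Eq.~\eqref{KM} on $\R^d$ with $N\le b$; this is automatic if $b<\vartheta^\sharp$. Then the estimates in {\rm(b)}, {\rm(c)}, \eqref{sharp2} and \eqref{sharpinf} hold for all solutions with $\sup_t\|N_t\|_\infty\le b$, with constants depending only on $d,W,\mu,b$.
\item[\rm(ii)] There is $\theta=\theta(d,W,\mu)>0$ such that these estimates hold for all solutions with $\|N_0-\m\|_\infty\le\theta$.
\end{itemize}
\end{thm}

One might expect (a) to hold all the way up to the thermodynamic transition, that is, for as long as $\m$ is the unique minimizer. This is false.

\begin{thm}\label{counter}
In every dimension there are a smooth superstable $W\ge0$ and a nonempty open interval of $\mu$ with the following properties. The uniform state is linearly stable and is the unique minimizer of $\mathscr G_\mu$ on $\T$ for every $L$, but Eq.~\eqref{KM} has a nonconstant periodic solution. In particular {\rm(b)} and {\rm(c)} fail.
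\end{thm}

\begin{remark}
Theorem 1.1 of \cite{CL} concerns data in the band $\kappa\m<N<\m/\kappa$, where $\kappa<\frac12$ and $\m$ is so small that the band is invariant and $\m/\kappa<\vartheta^\sharp$. This is the case $b=\m/\kappa$ of Theorem \ref{band}(i). The exponent obtained there for $\E$ is
\[
\lambda^\dagger=\tfrac12\kappa^{3/2}\,\m^{-1/2}\big(1-\m/(\kappa\vartheta^\sharp)\big),
\]
whereas $2\lambda_*\ge2\m^{-1/2}(1-\m/\vartheta^\sharp)\ge4\kappa^{-3/2}\lambda^\dagger$.
\end{remark}

\begin{remark}
There are two limitations. First, while $\lambda_L$ and $\lambda_*$ are explicit, the prefactors and the $\lambda$ in (b) come from a compactness argument. Second, Theorem \ref{main} is false for general H--stable interactions: for $W=0$, condition (a) holds, but large constant data violate \eqref{sharpinf} and the $L^2$ bound in (b). We do not know whether (a) and H--stability alone imply the first estimate in (b) for all data.
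\end{remark}

\section{Localization}

From here on $c$ and $C$ are positive constants that depend on $d,W,\mu$, and on $b$ when a bound $N\le b$ is assumed. They do not depend on $L$ or on the density.

\subsection{Weights}

For $\xi\in\R^d$ and $0<\e\le1$ let
\[
\rho(x)=\exp\big(-\e\sqrt{1+|x-\xi|^2}\,\big),\qquad \|f\|_\rho^2=\int\rho f^2 .
\]
Constants never depend on $\xi$, and they do not depend on $\e$ until $\e$ has been fixed. We have $|\nabla\rho|+|\Delta\rho|\le C\e\rho$ and $\rho(y)\le e^{\e|x-y|}\rho(x)$. So if $K$ is any of $W,\nabla W,\Delta W$, and $f$ is bounded,
\begin{equation}\label{comm}
\begin{gathered}
|K*f|\le C\,\chi*|f|,\qquad \|\chi*f\|_\rho\le C\|f\|_\rho,\\
|K*(\rho f)-\rho\,(K*f)|\le C\e\rho\,(\chi*|f|).
\end{gathered}
\end{equation}
The same holds with $\sqrt\rho$ in place of $\rho$. Since $\chi\le C\chi*\chi$,
\begin{equation}\label{quad}
\int\rho|f|\,(\chi*|f|)\le C\int\big(\chi*(\rho|f|)\big)(\chi*|f|)\le C\big\|\chi*|f|\big\|_\rho^2 .
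\end{equation}
Weighted estimates pass to every torus by integration over the center: for $L$--periodic $F$,
\begin{equation}\label{avg}
\int_{\T}\Big(\int\rho F\,dx\Big)d\xi=\|\rho\|_{L^1}\int_{\T}F\,dx .
\end{equation}

\subsection{Local Mass}

The next lemma shows that a large local mass forces a large death rate $z^{-1/2}Ne^{w/2}$ nearby, although $w$ may be very negative in places.

\begin{lemma}\label{death}
Let $W$ be superstable. There are $\e_0\in(0,1]$ and $\eta>0$ such that, for every bounded $N\ge0$,
\begin{equation}\label{locSS}
\int\rho Nw\ge c\,\|\chi*N\|_\rho^2\qquad(\e\le\e_0),
\end{equation}
and, with $\zeta(x)=\exp(-\e_0\sqrt{1+|x|^2}\,)$ and $S=\zeta*N$,
\begin{equation}\label{jensen}
\zeta*(Ne^{w/2})\ge S\,e^{\eta S}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{SS} to $\sqrt\rho N$ and use \eqref{comm} and \eqref{quad}:
\[
\int\rho Nw\ge A\int\big(\chi*(\sqrt\rho N)\big)^2-C\e\int\rho N(\chi*N)\ge(c-C\e)\|\chi*N\|_\rho^2 .
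\]
This is \eqref{locSS} for small $\e_0$. Next, $\zeta\le C\,\zeta*\chi$. So Cauchy--Schwarz and \eqref{locSS} with $\e=\e_0$ give
\[
S^2\le C\,\zeta*\big((\chi*N)^2\big)\le C\,\zeta*(Nw).
\]
If $S(x)>0$, Jensen's inequality for the probability measure $\zeta(x-y)N(y)\,dy/S(x)$ bounds the left side of \eqref{jensen} from below by $S\exp\big(\zeta*(Nw)/(2S)\big)\ge Se^{\eta S}$.
\end{proof}

If $W$ is not superstable we define $\zeta$ and $S$ with $\e_0=1$. In either case
\begin{equation}\label{zeta}
\chi\le C\zeta,\qquad \zeta(y)\le e^{|x-y|}\zeta(x),\qquad \zeta*\rho\le C\rho\quad(\e\le\e_0/2).
\end{equation}
In particular $|w|$, $|\nabla w|$ and $|\Delta w|$ are at most $CS(x)$ on the ball $B_a(x)$.

We need two \emph{a priori} estimates for the evolution. They hold for every $\mu$ and are proved in Appendix A.

\begin{prop}\label{bounds}
Let $W$ be superstable. Every solution is global, and $\sup_t\|N_t\|_\infty$ is bounded in terms of $d,W,\mu$ and an upper bound for $\|N_0\|_\infty$. Moreover $N_t\le C$ for $t\ge\frac14$, with $C$ independent of $N_0$.
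\end{prop}

\begin{lemma}\label{prop}
Let $N,N'$ be solutions bounded by $b$ during $[s,t]$. Then
\begin{equation}\label{P1}
\|N_t-N'_t\|_\infty\le Ce^{C(t-s)}\|N_s-N_s'\|_\infty .
\end{equation}
If $t-s\ge\frac14$, then $N_t\ge c$ and, with $\omega(x)=e^{-|x|}$,
\begin{equation}\label{P2}
|N_t-N'_t|\le Ce^{C(t-s)}\,\omega*|N_s-N'_s| .
\end{equation}
\end{lemma}

Taking $N'=\m$ and using Cauchy--Schwarz we get, uniformly in $\e\le1$,
\begin{equation}\label{P3}
|u_t(\xi)|\le C\|u_s\|_\rho\qquad(\tfrac14\le t-s\le1).
\end{equation}

\section{The Dissipation Inequality}

We treat two settings together. In both, $\m<\vartheta^\sharp$.
\begin{itemize}
\item[(I)] $W$ is superstable and (a) holds. All bounded densities are \emph{admissible}.
\item[(II)] The hypotheses of Theorem \ref{band}(i) hold. The densities $N\le b$ are \emph{admissible}.
\end{itemize}

\begin{prop}\label{PL}
In either setting there is $\e_1>0$ such that, for $\e\le\e_1$ and every admissible $N\in C^1$ with bounded gradient and $\inf N>0$,
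\begin{equation}\label{PLw}
\int\rho\,h(N)+\big\|\chi*|u|\big\|_\rho^2\le C\int\rho\,\dd .
\end{equation}
If $N$ is also $L$--periodic, then
\begin{equation}\label{PLt}
|\E(N)|\le C\int_{\T}\dd .
\end{equation}
\end{prop}

\begin{proof}
Let $\delta=\zeta*q$, which measures the dissipation near a point. Where $\delta$ is small, uniqueness forces $v$ to be small and we may linearize. Elsewhere, $\delta$ dominates the powers of the local mass that arise.

\medskip\noindent\textbf{Claim 1.} $S^3\le C(1+\delta)$.

\noindent\emph{Proof of Claim.} In setting (II), $S$ is bounded. In setting (I), note that $Ne^{w/2}$ is a constant multiple of $e^{-v/2}e^\Phi$, and that $e^\Phi\le e^2+\Phi(e^\Phi-1)$. Where $w\ge0$ we have $e^{-v/2}\le C$, so $Ne^{w/2}\le C(1+q)$ by \eqref{diss}. Where $w<0$ we have $Ne^{w/2}\le N$. Thus \eqref{jensen} gives $Se^{\eta S}\le S+C(1+\delta)$, which implies the claim. \hfill$\blacksquare$

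\medskip
We record the elementary inequality
\begin{equation}\label{elem}
|e^\Phi-1|\le C(\sqrt y+y),\qquad y=\Phi(e^\Phi-1),
\end{equation}
which is checked separately for $|\Phi|\le1$ and $|\Phi|\ge1$.

\medskip\noindent\textbf{Claim 2.} For each $\tau\in(0,1]$ there is $\delta_\tau\in(0,1]$, independent of $N$ and $x$, such that $\delta(x)\le\delta_\tau$ implies $|v|\le\tau$ on $B_a(x)$.

\noindent\emph{Proof of Claim.} Otherwise, after translations, there are admissible $N_n$ with $\delta_n(0)\to0$ and $\sup_{B_a}|v_n|>\tau$. By \eqref{zeta}, $\delta_n(y)\le e^{|y|}\delta_n(0)$. Claim 1 then shows that on any given ball, for all large $n$,
\[
|v_n|+|\nabla v_n|\le C(1+S_n)\le C,
\]
with $C$ independent of the ball. Along a subsequence, $v_n$ therefore converges locally uniformly to a function $v_\infty$ which is bounded on $\R^d$.

Since $q_n\to0$ in $L^1_{\rm loc}$, Eqs.~\eqref{diss} and \eqref{elem} give $e^{\Phi_n}\to1$ in $L^1_{\rm loc}$. Hence
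\[
N_n=\m e^{-v_n}e^{\Phi_n}\longrightarrow N_\infty:=\m e^{-v_\infty}\quad\text{in }L^1_{\rm loc},
\]
and so $v_\infty=W*(N_\infty-\m)$. This says that $N_\infty$ is an admissible solution of Eq.~\eqref{KM}. By hypothesis $N_\infty=\m$. Then $v_\infty=0$, contradicting $\sup_{B_a}|v_\infty|\ge\tau$. \hfill$\blacksquare$

\medskip
Call $x$ \emph{good} if $\delta(x)\le\delta_\tau$ and \emph{bad} otherwise. By Claim 1,
\begin{equation}\label{bad}
(1+S(x))^3\le C_\tau\,\delta(x)\qquad\text{for bad }x .
\end{equation}

\noindent\textbf{Claim 3.} For small $\e$ we have $\|v\|_\rho^2+\|\chi*|u|\|_\rho^2\le C\int\rho q$.

\noindent\emph{Proof of Claim.} Put
\[
f=u+\m v=\m e^{-v}(e^\Phi-1)+\m(e^{-v}-1+v).
\]
If $x$ is good, then $|f|\le C(\sqrt q+q)+C\tau|v|$ on $B_a(x)$ by Claim 2 and \eqref{elem}. Also $\chi*(\sqrt q+q)(x)\le C\sqrt{\delta(x)}$, because $\chi*q\le C\delta$ and $\delta(x)\le1$. If $x$ is bad, we use $\chi*|f|\le C(1+S)$ and \eqref{bad}. So at every point
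\begin{equation}\label{fbound}
(\chi*|f|)^2\le C\tau^2\,\chi*(v^2)+C_\tau\delta,
\end{equation}
where $C$ does not depend on $\tau$.

Now $v+\m W*v=W*f$, and $1+\m\hat W\ge1-\m/\vartheta^\sharp>0$. Plancherel's theorem for $\sqrt\rho\,v$, together with \eqref{comm}, gives
\[
\|v\|_\rho\le C\big\|\sqrt\rho\,v+\m W*(\sqrt\rho\,v)\big\|_{L^2}\le C\big\|\chi*|f|\big\|_\rho+C\e\|v\|_\rho .
\]
For $\e\le\e_0/2$ we have $\int\rho\delta\le C\int\rho q$ by \eqref{zeta}. Integrating \eqref{fbound} against $\rho$ thus yields
\[
\|v\|_\rho^2\le C(\tau^2+\e^2)\|v\|_\rho^2+C_\tau\int\rho q .
\]
Fix $\tau$ and $\e_1\le\e_0/2$ with $C(\tau^2+\e_1^2)\le\frac12$. Since $\|v\|_\rho<\infty$, the bound on $v$ follows. The bound on $u=f-\m v$ then follows from \eqref{fbound}. \hfill$\blacksquare$

\medskip\noindent\textbf{Claim 4.} $\chi*h(N)\le C\big(\chi*(v^2)+\delta+\chi*(N|\nabla\Phi|^2)\big)$.

\noindent\emph{Proof of Claim.} We have $h(N)\le u\log(N/\m)=\m(\Phi-v)(e^{\Phi-v}-1)$. Where $|v|\le1$ this is at most $C(v^2+q)$, as one sees by distinguishing $|\Phi|\le2$ from $|\Phi|\ge2$. This settles the good points.

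Let $x$ be bad, $B=B_a(x)$ and $M=\int_BN\le CS(x)$. Choose $p>2$ with $H^1(B)\subset L^p(B)$. The inequalities of Jensen and Sobolev give
\[
\int_BN\log\frac NM\le\frac p{p-2}\,M\log\frac{\|\sqrt N\|_{L^p(B)}^2}M\le C\Big(M+\int_B|\nabla\sqrt N|^2\Big).
\]
Moreover $2|\nabla\sqrt N|^2\le N|\nabla\Phi|^2+N|\nabla w|^2$. Hence
\[
\int_Bh(N)\le C(1+S(x))^3+C\int_BN|\nabla\Phi|^2,
\]
and \eqref{bad} applies. \hfill$\blacksquare$

\medskip
Integrating Claim 4 against $\rho$ and using Claim 3 proves \eqref{PLw}. By \eqref{comm} and \eqref{quad}, $\int\rho|uv|\le C\|\chi*|u|\|_\rho^2$. So \eqref{PLt} follows from \eqref{PLw} and \eqref{avg}.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Uniqueness Estimates}

We begin with the static facts needed for Corollary \ref{explicit} and Theorem \ref{band}. Part (i) of the next lemma is a weighted form of the usual convexity argument (cf.~\cite[Proposition 4.2]{CL}). Part (ii) uses the scalar recursion that underlies the bound of Michelen and Perkins \cite{MP} for repulsive gases.

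Let $\Lambda(x,y)=(x-y)/\log(x/y)$ be the logarithmic mean. It is increasing in each argument and lies between them.

\begin{lemma}\label{uniq}
Let $W$ be H--stable and let $N$ be a bounded solution of Eq.~\eqref{KM} on $\R^d$.
\begin{itemize}
\item[\rm(i)] If $N\le b$ and $\Lambda(b,\m)<\vartheta^\sharp$, then $N=\m$.
\item[\rm(ii)] If $W\ge0$ and $0<z\hat W(0)\le e$, then $N=\m$.
\item[\rm(iii)] If $ez\|W_-\|_{L^1}\le1$, then $N\le ez$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\log(N/\m)=-v$. By Plancherel's theorem for $\sqrt\rho\,u$ and \eqref{comm},
\[
\frac{\|u\|_\rho^2}{\Lambda(b,\m)}\le\int\rho u\log\frac N{\m}=-\int\rho uv\le\Big(\frac1{\vartheta^\sharp}+C\e\Big)\|u\|_\rho^2 .
\]
For small $\e$ this forces $u=0$.

(ii) Let $\phi(x)=z\hat W(0)e^{-x}$, and let $x_-$ and $x_+$ be the infimum and supremum of $\hat W(0)N$. Eq.~\eqref{KM} gives $x_+\le\phi(x_-)$ and $x_-\ge\phi(x_+)$. Therefore $x_+\le\phi(\phi(x_+))$ and $x_-\ge\phi(\phi(x_-))$. With $y=\phi(x)$ we have $(\phi\circ\phi)'(x)=z\hat W(0)ye^{-y}\le1$, with equality at no more than one point. So $x-\phi(\phi(x))$ is strictly increasing. It vanishes at $\hat W(0)\m$, whence $x_+\le\hat W(0)\m\le x_-$.

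(iii) Let $f=(N-ez)_+$. Since $0\le N-f\le ez$, we have $w\ge W*f-1$. So $\log(N/ez)\le-W*f$. By H--stability for $\sqrt\rho f$ and \eqref{comm},
\[
\int\rho f\log\Big(1+\frac f{ez}\Big)\le-\int\rho f\,(W*f)\le C\e\|f\|_\rho^2 .
\]
As $f$ is bounded, the left side is at least $\|f\|_\rho^2$ times a positive number independent of $\e$. Taking $\e$ small gives $f=0$.
\end{proof}

\subsection{Convergence}

We first prove uniform convergence at some exponential rate. A second estimate will then improve the rate to that of the linearized equation.

\begin{prop}\label{conv}
In setting {\rm(I)} or {\rm(II)}, let $N_t$ be a solution which is admissible at all times. Then
\begin{equation}\label{crude}
\|u_t\|_\infty\le Ce^{-ct}\min\{1,\|u_0\|_\infty\}\qquad(t\ge1).
\end{equation}
If the solution is $L$--periodic, then $\E(N_t)\ge0$ for all $t$, and
\begin{equation}\label{coerc}
\|u_t\|^2_{L^2(\T)}\le C\,\E(N_{t-1/2})\qquad(t\ge1).
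\end{equation}
\end{prop}

\begin{proof}
Let $t\ge\frac12$. By Proposition \ref{bounds} (or the bound $b$) and Lemma \ref{prop}, $c\le N_t\le C$. Therefore
\[
cu^2\le h(N)\le Cu^2,\qquad|\Phi|\le C(|u|+\chi*|u|),\qquad N\sinh^2\tfrac12\Phi\le Cq .
\]
Consider the weighted free energy $\E_\rho(t)=\int\rho\,(h(N_t)+\frac12u_tv_t)$, which satisfies $|\E_\rho|\le C\|u\|_\rho^2$. Put $p=\frac12\big(W*(\rho u)-\rho v\big)$. By \eqref{comm}, $|p|+|\nabla p|\le C\e\rho\,(\chi*|u|)$. Hence
\begin{align*}
\frac{d\E_\rho}{dt}&=\int(\rho\Phi+p)\,\partial_tN\\
&=-\int\rho\,\dd-\int N\nabla\Phi\cdot(\Phi\nabla\rho+\nabla p)-2\int p\sqrt N\sinh\tfrac12\Phi\\
&\le-\int\rho\,\dd+C\e\|u\|_\rho\Big(\int\rho\,\dd\Big)^{1/2}.
\end{align*}
Proposition \ref{PL} gives $\|u\|_\rho^2\le C\int\rho\,\dd$, uniformly in $\e\le\e_1$. We may therefore fix $\e$ so small that
\begin{equation}\label{ode}
\frac{d\E_\rho}{dt}\le-c\|u\|_\rho^2\le-c'|\E_\rho| .
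\end{equation}
If $\E_\rho$ were ever negative, \eqref{ode} would drive it to $-\infty$, whereas it is bounded. So
\[
0\le\E_\rho(t)\le Ce^{-c't}\|u_{1/2}\|_\infty^2 .
\]
For $t\ge1$, Eqs.~\eqref{P3} and \eqref{ode} now give
\begin{equation}\label{point}
|u_t(\xi)|^2\le C\int_{t-1/2}^{t-1/4}\|u_s\|_\rho^2\,ds\le C\,\E_\rho(t-\tfrac12).
\end{equation}
We always have $\|u_{1/2}\|_\infty\le C$. If $\|u_0\|_\infty\le1$, the solution is bounded by a constant from time $0$ on, and \eqref{P1} gives $\|u_{1/2}\|_\infty\le C\|u_0\|_\infty$. Since $\xi$ is arbitrary, \eqref{crude} follows.

In the periodic case we integrate over $\xi\in\T$ and use \eqref{avg}. Then \eqref{point} becomes \eqref{coerc}, and $\E_\rho\ge0$ becomes $\E(N_t)\ge0$ for $t\ge\frac12$. Earlier times are covered because $\E(N_t)$ is nonincreasing.
\end{proof}

\begin{lemma}\label{rate}
At positive times at which a solution is bounded by $b$, and for all $\e\le1$,
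\[
\frac12\frac d{dt}\|u\|_\rho^2\le\big(-\lambda_*+C\e+C\|u\|_\infty\big)\|u\|_\rho^2 .
\]
For an $L$--periodic solution we also have
\[
\frac12\frac d{dt}\|u\|_{L^2(\T)}^2\le\big(-\lambda_L+C\|u\|_\infty\big)\|u\|_{L^2(\T)}^2 .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{lin} by $\rho u$ and set $g=\sqrt\rho\,u$. The identity
\[
\int\rho u\Delta u=-\int|\nabla g|^2+\int u^2|\nabla\sqrt\rho|^2
\]
and \eqref{comm} show that
\[
-\int\rho u\,\mathcal Au\le-\int g\,\mathcal Ag+C\e\|u\|_\rho^2\le(-\lambda_*+C\e)\|u\|_\rho^2 .
\]
For the nonlinear terms we have
\[
\int\rho u\,\nabla\cdot(u\nabla v)=\frac12\int u^2(\rho\Delta v-\nabla\rho\cdot\nabla v),\qquad|R|\le C\|u\|_\infty(|u|+|v|).
\]
Each thus contributes at most $C\|u\|_\infty\|u\|_\rho^2$. On the torus the computation is the same, with $\rho=1$ and Fourier series in place of Fourier integrals.
\end{proof}

\subsection{Conclusion of the Proofs}

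\noindent\emph{Proof of Theorem \ref{main} and Theorem \ref{band}(i).}
Global existence is part of Proposition \ref{bounds}. The assertion about $b<\vartheta^\sharp$ follows from Lemma \ref{uniq}(i).

\medskip\noindent\textbf{Step 1: The estimates.} Assume setting (I) or (II). By \eqref{PLt}, $\frac d{dt}\E(N_t)\le-\lambda\E(N_t)$ for $t>0$, with $\lambda>0$ independent of $L$ and $N_0$. Since $\E(N_t)$ is continuous at $t=0$, this and Proposition \ref{conv} prove the estimates in (b) and (c).

By \eqref{crude}, $\int_1^\infty\|u_t\|_\infty\,dt\le C$. So Lemma \ref{rate} and \eqref{coerc} give, for $t\ge1$,
\[
\|u_t\|_{L^2(\T)}^2\le Ce^{-2\lambda_Lt}\|u_1\|^2_{L^2(\T)}\le Ce^{-2\lambda_Lt}\,\E(N_0).
\]
As $h(N)\le u^2/\m$, we always have $\E(N)\le C\|u\|^2_{L^2(\T)}$. This proves \eqref{sharp2}.

For $t\ge2$ we apply Lemma \ref{rate} on $[1,t-1]$ with $\e=1/t$. By \eqref{P3},
\[
|u_t(\xi)|\le C\|u_{t-1}\|_\rho\le Ce^{-\lambda_*t}\|u_1\|_\rho\le Ct^{d/2}e^{-\lambda_*t}\|u_1\|_\infty .
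\]
Together with \eqref{crude}, which also covers $1\le t\le2$, this proves \eqref{sharpinf}.

\medskip\noindent\textbf{Step 2: Linear stability is necessary, and the rates are optimal.} From now on $W$ is superstable. Let $k\in\frac{2\pi}L\mathbb Z^d$ and $u_0=s\cos(k\cdot x)$ with $s>0$ small. On a bounded time interval, $\|u_t\|_\infty=O(s)$ by Proposition \ref{bounds} and \eqref{P1}. So $u\nabla v$ and $R$ are $O(s^2)$. Lemma \ref{linear} below, applied to the difference between $u$ and the solution of the linearized equation, gives for fixed $t$
\begin{equation}\label{mode}
u_t=s\,e^{-\alpha(k)t}\cos(k\cdot x)+O(s^2).
\end{equation}
Insert this in (c), or in the second estimate of (b). Letting $s\to0$ and then $t\to\infty$, we find $\alpha(k)\ge\lambda/2$. As $L$ varies these $k$ are dense in $\R^d$, so $\lambda_*>0$. The same substitution in \eqref{sharp2} and \eqref{sharpinf} shows that $\lambda_L$ and $\lambda_*$ cannot be increased.

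\medskip\noindent\textbf{Step 3: Uniqueness is necessary.} Assume (b) or (c), and let $N^*$ be a bounded solution of Eq.~\eqref{KM}. It is a stationary solution of Eq.~\eqref{GCD}. Let $N_0$ be the $L$--periodic function that agrees with $N^*$ on $[-L/2,L/2)^d$. By Proposition \ref{bounds} the resulting solution is bounded uniformly in $t$ and $L$. So \eqref{P2} gives $K>0$, independent of $L$, such that
\[
\sup_{B_1}|N_t-N^*|\le Ke^{Kt-L/4}\qquad(t\ge1).
\]
Take $t=L/(8K)$ and let $L\to\infty$. Then $N_t\to N^*$ uniformly on $B_1$. On the other hand $\E(N_0)=O(L^d)$, so either of (b) and (c) forces $N_t\to\m$ in $L^2(B_1)$. Thus $N^*=\m$ on $B_1$. The same argument applies to every translate of $N^*$, and (a) follows. \qed

\bigskip\noindent\emph{Proof of Theorem \ref{band}(ii).}
Fix $b\in(\m,\vartheta^\sharp)$. Fix $\e<\min\{1,b-\m\}$ with $2C\e\le\lambda_*$, where $C$ is the constant of Lemma \ref{rate}. Let $\|u_0\|_\infty\le\theta\le\e/2$. Duhamel's formula shows that $\|u_t\|_\infty\le\e$ for a short time. On any interval $[0,T]$ on which this bound holds, Lemma \ref{rate} gives $\|u_t\|_\rho\le\|u_0\|_\rho\le C\theta$ for every $\xi$. Using \eqref{P1} for $t\le1$ and \eqref{P3} afterwards, we get $\|u_t\|_\infty\le C'\theta$ on $[0,T]$, with $C'$ independent of $T$. If $C'\theta\le\e/2$, continuity in time shows that the solution is global and bounded by $b$. Part (i) now applies. \qed

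\bigskip\noindent\emph{Proof of Corollary \ref{explicit}.}
We verify (a). In case (i), $\vartheta^\sharp=\infty$ and Lemma \ref{uniq}(i) applies for every $b$.

In case (ii), the first condition is equivalent to $\m\hat W(0)\le1$. Since $|\hat W(k)|<\hat W(0)$ for $k\neq0$, it implies $1+\m\hat W>0$ everywhere. Uniqueness is Lemma \ref{uniq}(ii). The second condition says that
\[
\Lambda(z,\m)=\frac{e^{\m\hat W(0)}-1}{\hat W(0)}<\vartheta^\sharp .
\]
This implies $\m<\vartheta^\sharp$. All solutions of Eq.~\eqref{KM} satisfy $N\le z$, so Lemma \ref{uniq}(i) applies.

In case (iii) we have $\m\le\Lambda(ez,\m)<ez\le\vartheta^\sharp$, and we combine parts (iii) and (i) of Lemma \ref{uniq}.

Finally, let $\varphi\ge0$ be a smooth even bump with $\varphi(0)>0$, let $\mathbf e$ be a unit vector, and put $W=\varphi(\cdot-\mathbf e)+\varphi(\cdot+\mathbf e)+s\varphi$ with $s>0$. As $s$ and the width of the bump tend to zero, $\hat W(\pi\mathbf e)/\hat W(0)\to-1$. A prescribed value $z\hat W(0)>e$ fixes a value $\m\hat W(0)>1$, and so the uniform state is linearly unstable for some such $W$. \qed

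\bigskip
Theorem \ref{counter} is proved in Appendix B.

\section{Appendix A}

This appendix contains the proofs of Lemma \ref{prop} and Proposition \ref{bounds}. From the main text it uses only the properties of the weights and Lemma \ref{death}.

\subsection{A Linear Estimate}

\begin{lemma}\label{linear}
Let $f$ be a bounded mild solution of $\partial_tf=\Delta f+\nabla\cdot F+G$ on $[0,T]$, $T\le1$, where $|F|+|G|\le K(|f|+\chi*|f|+\gamma)$ for constants $K,\gamma\ge0$. Then for $0<t\le T$, with $C=C(d,a,K)$,
\begin{gather*}
\|f_t\|_\infty\le C(\|f_0\|_\infty+\gamma),\qquad \omega*|f_t|\le C(\omega*|f_0|+\gamma),\\
|f_t|\le C(t^{-d/2}\,\omega*|f_0|+\gamma).
\end{gather*}
\end{lemma}

\begin{proof}
The heat kernel $P_t$ satisfies $P_t+\sqrt t\,|\nabla P_t|\le CP_{2t}$. With $\mathcal Tg=g+\chi*g$, Duhamel's formula gives
\[
|f_t|\le C(P_{2t}*|f_0|+\gamma)+C\int_0^t(t-s)^{-1/2}P_{2(t-s)}*\mathcal T|f_s|\,ds .
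\]
The operator $\mathcal T$ preserves positivity and commutes with convolutions. Iterating and using the semigroup property, we obtain
\[
|f_t|\le\sum_{n\ge0}\frac{C^{n+1}}{\Gamma(1+n/2)}\,\mathcal T^n(P_{2t}*|f_0|+\gamma);
\]
the remainder of the iteration tends to zero because $f$ is bounded. The three estimates now follow from $\mathcal T1\le C$, $\mathcal T\omega\le C\omega$, $P_{2t}*\omega\le C\omega$ and $P_{2t}\le Ct^{-d/2}\omega$.
\end{proof}

\noindent\emph{Proof of Lemma \ref{prop}.}
The difference $f=N-N'$ satisfies the hypothesis of Lemma \ref{linear} with $\gamma=0$ and $K$ depending on $b$. Applying that lemma on successive time intervals gives \eqref{P1} and \eqref{P2}. Moreover $\partial_tN\ge\Delta N+\nabla w\cdot\nabla N-CN+c$. By the maximum principle, $N_t\ge\frac cC(1-e^{-C(t-s)})$. \qed

\subsection{Bounds Independent of the Data}

\noindent\emph{Proof of Proposition \ref{bounds}.}
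Let $\e\le\e_0/2$ and consider the weighted interaction energy $I(t)=\frac12\int\rho Nw$. By \eqref{locSS}, Cauchy--Schwarz on $B_a(\xi)$ and $\chi\le C\chi*\chi$,
\begin{equation}\label{Ilow}
I\ge c\|\chi*N\|_\rho^2\ge c\,\big((\chi*N)(\xi)\big)^2 .
\end{equation}
We shall use the following observation. If $F\ge0$ is increasing, then by \eqref{zeta}
\begin{equation}\label{smear}
\int\rho NF(S)=\frac1{|B_a|}\iint\chi(x-y)\rho(y)N(y)F(S(y))\,dx\,dy\le C\int\rho\,SF(e^aS).
\end{equation}
In particular $I\le C\int\rho NS\le C\int\rho S^2$.

For $t>0$ we have $I'=\int g\,\partial_tN$, where
\[
g=\tfrac12\big(\rho w+W*(\rho N)\big)=:\rho\,(w+r).
\]
By \eqref{comm}, $|r|\le C_1\e S$ and $|\nabla g|+|\Delta g|\le C\rho S$. The transport terms in Eq.~\eqref{GCD} therefore contribute
\[
\int N(\Delta g-\nabla g\cdot\nabla w)\le C\int\rho N(1+S^2).
\]
For the reaction terms, use $ye^{-y/2}\le1$ with $y=w+r$ and with $y=1-w-r$. This gives
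\[
(w+r)e^{-w/2}\le e^{r/2},\qquad-(w+r)e^{w/2}\le-e^{w/2}+e^{(1-r)/2}.
\]
Altogether,
\[
I'\le-z^{-1/2}\int\rho Ne^{w/2}+C\int\rho\,(1+N)(1+S^2)e^{C_1\e S}.
\]
Since $\zeta*\rho\le C\rho$, Eq.~\eqref{jensen} shows that
\[
\int\rho Ne^{w/2}\ge c\int\rho\;\zeta*(Ne^{w/2})\ge c\int\rho\,Se^{\eta S}.
\]
Now fix $\e$ with $C_1e^a\e\le\eta/2$. Then \eqref{smear} and Cauchy--Schwarz give
\[
I'\le\int\rho\,\Big(C(1+S)^3e^{\eta S/2}-cSe^{\eta S}\Big)\le\int\rho\,(C-S^4)\le C-cI^2 .
\]
Throughout the interval of existence, and for every $\xi$, it follows that
\[
I(t)\le\max\{I(0),C\}\qquad\text{and}\qquad I(t)\le C(1+1/t).
\]
By \eqref{Ilow}, $\|\chi*N_t\|_\infty$ is bounded at all times in terms of $\|N_0\|_\infty$, and it is at most $C$ for $t\ge\frac18$.

A bound on $\chi*N$ controls $w$, $\nabla w$ and $\omega*N$. So Lemma \ref{linear} applies to $f=N$ with $\gamma=1$. Its first estimate bounds $N_t$ for $t\le\frac14$ in terms of $\|N_0\|_\infty$. Its third estimate, applied on $[t-\frac18,t]$, gives $N_t\le C$ for $t\ge\frac14$. In particular the solution is global. \qed

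\section{Appendix B}

Here we prove Theorem \ref{counter}. We start from an interaction on the unit torus whose transition is discontinuous because of a resonance between two modes; this mechanism is from \cite{CP,CGPS}. We then cut the interaction off in such a way that no other torus has an earlier transition.

Let $\psi\in C_c^\infty(\R^d)$ be even and nonnegative, with $\sum_{n\in\mathbb Z^d}\psi(x+n)=1$. Put
\[
U(x)=3-\cos2\pi x_1-\cos4\pi x_1,\qquad W=(\psi*\psi)\,U .
\]
Then $W\ge0$ and $W(0)>0$, so $W$ is superstable. The integer translates of $\psi*\psi$ sum to one, and hence those of $W$ sum to $U$. We use $\m$ as the parameter in place of $\mu=\log\m+3\m$, and we write $N=\m f$. Then $\E(N)=\m\big(H_L(f)+\m Q_L(f)\big)$, where
\[
H_L(f)=\int_{\T}(f\log f-f+1),\qquad Q_L(f)=\frac12\int_{\T}(f-1)\,W*(f-1).
\]
These functionals are defined for $0\le f\in L^1(\T)$ and do not depend on $\m$. Let $\mT$ be the largest $m\ge0$ for which $H_1+mQ_1\ge0$.

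\medskip\noindent\textbf{Claim} B$_1$. $0<\mT<2$.

\noindent\emph{Proof of Claim.} For small $\m$, Corollary \ref{explicit} and (b) give $\E\ge0$ for bounded densities, and hence by truncation for all densities. So $\mT>0$. For $f=1+s(\cos2\pi x_1+\cos4\pi x_1)$ we compute
\[
H_1(f)=\tfrac12s^2-\tfrac18s^3+O(s^4),\qquad Q_1(f)=-\tfrac14s^2 .
\]
Thus $H_1(f)+2Q_1(f)<0$ for small $s>0$. \hfill$\blacksquare$

\medskip\noindent\textbf{Claim} B$_2$. If $\m<\mT$, the uniform state is linearly stable and is the unique minimizer on every torus.

\noindent\emph{Proof of Claim.} For $L$--periodic $f$ and $\xi\in\R^d$, define the $1$--periodic function
\[
f^\xi(x)=\sum_{n\in\mathbb Z^d}\psi(x+n-\xi)f(x+n).
\]
At each point this is a convex combination of values of $f$. Jensen's inequality and the periodicity of $U$ give
\begin{align*}
H_1(f^\xi)&\le\int\psi(x-\xi)\,(f\log f-f+1)(x)\,dx,\\
Q_1(f^\xi)&=\frac12\iint\psi(x-\xi)\psi(y-\xi)\,U(x-y)\,(f(x)-1)(f(y)-1)\,dx\,dy .
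\end{align*}
The right sides integrate over $\xi\in\T$ to $H_L(f)$ and $Q_L(f)$. Therefore
\[
H_L(f)+\mT Q_L(f)\ge\int_{\T}\big(H_1(f^\xi)+\mT Q_1(f^\xi)\big)\,d\xi\ge0 .
\]
It follows that $H_L+\m Q_L\ge(1-\m/\mT)H_L$, which is positive unless $f=1$. Expanding the last display to second order about $f=1$ gives $1+\mT\hat W(k)\ge0$ on a dense set of $k$. So $\m<\mT\le\vartheta^\sharp$. \hfill$\blacksquare$

\medskip\noindent\textbf{Claim} B$_3$. For all $\m<\mT$ sufficiently close to $\mT$, Eq.~\eqref{KM} has a nonconstant $1$--periodic solution.

\noindent\emph{Proof of Claim.} In this proof integrals are over the unit torus. Write $F_m=H_1+mQ_1$ and $r(f)=\|W*(f-1)\|_\infty$. Since $U\ge1$, we have $Q_1(f)\ge\frac12(\int f)^2-3\int f\ge-\frac92$. So on sublevel sets of $F_m$ the entropy $H_1$ is bounded, uniformly in $m\le2$, and sets of bounded entropy are weakly compact in $L^1$. Along weakly convergent sequences $H_1$ is lower semicontinuous, while $Q_1$ and $r$ are continuous. We need two further facts.

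First, an $L^1$--local minimizer $f$ of $F_m$ with finite entropy solves
\begin{equation}\label{EL}
f=\exp\big(-m\,W*(f-1)\big),
\end{equation}
which is Eq.~\eqref{KM} with $\m=m$. Indeed, if $g$ denotes the right side, convexity of $H_1$ gives
\[
F_m\big(f+s(g-f)\big)-F_m(f)\le-s\int\Big(f\log\frac fg-f+g\Big)+O(s^2),
\]
and the integral is positive unless $f=g$.

Second, fix $m_1\in(\mT,2)$ and $r_0>0$ with $m_1e^{m_1r_0}<2$. Then for $m\le m_1$, every solution $f\ne1$ of \eqref{EL} has $r(f)>r_0$. For if $r(f)\le r_0$, then $f\le e^{m_1r_0}$. As the Fourier coefficients of $U$ are at least $-\frac12$,
\[
e^{-m_1r_0}\int(f-1)^2\le\int(f-1)\log f=-2mQ_1(f)\le\frac{m_1}2\int(f-1)^2,
\]
which forces $f=1$.

For $m\in(\mT,m_1]$ the minimum of $F_m$ is negative, so its minimizers have $r>r_0$. A weak limit point of these as $m\downarrow\mT$ is a function $\bar f$ with $F_{\mT}(\bar f)=0$ and $r(\bar f)\ge r_0$.

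For $m<\mT$, let $f_m$ minimize $F_m$ subject to $r\ge r_0/2$. As $m\uparrow\mT$ we have $F_m(f_m)\le F_m(\bar f)\to0$. So every weak limit point of the $f_m$ is a global minimizer of $F_{\mT}$ other than $1$. By the two facts above, it has $r>r_0$. Hence $r(f_m)>r_0/2$ for all $m$ close to $\mT$. For these $m$ the constraint is inactive, so $f_m$ is a local minimizer and solves \eqref{EL}. It is not constant, because $1$ is the only constant solution. \hfill$\blacksquare$

\medskip
Claims B$_2$ and B$_3$, together with Theorem \ref{main}, prove Theorem \ref{counter}. \qed

\begin{thebibliography}{99}

\bibitem{CGPS} J.~A.~Carrillo, R.~S.~Gvalani, G.~A.~Pavliotis and A.~Schlichting. \emph{Long--time behaviour and phase transitions for the McKean--Vlasov equation on the torus.} Arch. Ration. Mech. Anal. \textbf{235} (2020); arXiv:1806.01719.

\bibitem{CL} L.~Chayes and H.~K.~Lei. \emph{Transport and equilibrium in non--conservative systems.} arXiv:1410.3923.

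\bibitem{CP} L.~Chayes and V.~Panferov. \emph{The McKean--Vlasov equation in finite volume.} J. Stat. Phys. \textbf{138} (2010); arXiv:0910.4615.

\bibitem{FKK} D.~Finkelshtein, Y.~Kondratiev and O.~Kutoviy. \emph{Vlasov scaling for the Glauber dynamics in continuum.} arXiv:1002.4762.

\bibitem{GS} Th.~Gallay and S.~Slijep\v{c}evi\'c. \emph{Energy flow in formally gradient partial differential equations on unbounded domains.} J. Dynam. Differential Equations \textbf{13} (2001).

\bibitem{G+} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller. \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps.} arXiv:2606.28009.

\bibitem{MP} M.~Michelen and W.~Perkins. \emph{Analyticity for classical gasses via recursion.} arXiv:2008.00972.

\bibitem{Mo} P.~Monmarch\'e. \emph{Free energy Wasserstein gradient flow and their particle counterparts: toy model, (degenerate) PL inequalities and exit times.} arXiv:2510.16506.

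\bibitem{MR} P.~Monmarch\'e and J.~Reygner. \emph{Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions.} arXiv:2404.15725.

\bibitem{Ri} E.~Risler. \emph{Global behaviour of solutions stable at infinity for gradient systems in higher space dimension: the no invasion case.} arXiv:2206.06288.

\bibitem{Ru} D.~Ruelle. \emph{Superstable interactions in classical statistical mechanics.} Comm. Math. Phys. \textbf{18} (1970).

\bibitem{Se} G.~Seo. \emph{Blow--up and convergence for nonlocal Hellinger--Kantorovich flows.} arXiv:2612.50126.

\end{thebibliography}

\end{document}
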